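# A one-norm proof of existence and analyticity for the dissipative Constantin–Lax–Majda equation with singular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lopes Filho and Nussenzveig Lopes proved that the periodic dissipative generalized Constantin–Lax–Majda equation has global analytic solutions for small data in negative-index Wiener and pseudomeasure spaces. We prove this with one elementary integral and one contraction. The argument treats both classes of data together, and gives existence, analyticity and the parabolic gain of regularity at once. We show by an explicit solution that the published radius of analyticity needs a correction at the endpoint $\sigma=1$. A small addition to the proof allows rougher data, including scaling-critical data when there is no advection.

## 1. The theorem

Let $\nu,\sigma>0$ and $a\in\mathbb R$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $H$ and $\Lambda$ have symbols $-i\operatorname{sgn}k$ and $|k|$. The dissipative generalized Constantin–Lax–Majda equation [6, 10] conserves the mean $\omega_{\rm av}$ of the vorticity. The mean-zero part $\omega$ satisfies

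$$
\omega_t=\omega H\omega+a(\Lambda^{-1}\omega)\omega_x+\omega_{\rm av}H\omega-\nu\Lambda^\sigma\omega,\qquad \omega(0)=f .
$$

We identify functions with their Fourier coefficients. Except in the appendix, $k,p,q$ are nonzero integers. A *mild solution* is a solution of

$$
\omega=Sf+B(\omega,\omega), \tag{1}
$$

where

$$
(Sf)_k(t)=e^{-\lambda_kt}f_k,\qquad
B(u,v)_k(t)=\int_0^te^{-\lambda_k(t-s)}\sum_{p+q=k}m(p,q)\,u_p(s)v_q(s)\,ds,
$$

$$
\lambda_k=\nu|k|^\sigma+i\omega_{\rm av}\operatorname{sgn}k,\qquad
m(p,q)=-i\operatorname{sgn}q+ia\frac{q}{|p|}.
$$

The data spaces have norms

$$
\|f\|_{Y^r}=\sum_k|k|^r|f_k|,\qquad \|f\|_{PM^r}=\sup_k|k|^r|f_k|.
$$

We consider two cases.

* **(Y)** $E=Y^r$ with $r=-\sigma/2$, where $\sigma\ge1$ or $a=0$.
* **(PM)** $E=PM^r$ with $\sigma>1$ and $\frac{1-\sigma}2<r\le0$.

The following is the main result of Ambrose, Lopes Filho and Nussenzveig Lopes. It combines Theorems 7, 8, 10 and 13 of [1].

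**Theorem A.** *Assume (Y) or (PM), and let $0<\alpha<1$. There is $\varepsilon>0$ such that, for all $\omega_{\rm av}\in\mathbb R$ and all $f$ with $\|f\|_E<\varepsilon$, there is a global mild solution with the following properties.*

1. *The sequences $\sup_{t\geq 0}|\omega_k(t)|$ and $|k|^\sigma\int_0^\infty|\omega_k(t)|\,dt$ belong to $E$. In the notation of [1], $\omega\in\mathcal Y^{-\sigma/2}\cap\mathcal X^{\sigma/2}$ or $\omega\in\mathcal{PM}^r\cap\mathcal Z^{r+\sigma}$, respectively.*
2. *If $\sigma\ge1$, then $\omega(t)$ is analytic for $t>0$. Its radius of analyticity is at least $\max\{\nu t^{1/\sigma},\alpha\nu t\}$ if $\sigma>1$, and at least $\alpha\nu t$ if $\sigma=1$.*

This statement differs from [1] in one point. There the bound $\max\{\nu t^{1/\sigma},\alpha\nu t\}$ is also asserted for $\sigma=1$, where it equals $\nu t$. Section 3 shows that this endpoint assertion is false.

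### Previous work

Ambrose, Lushnikov, Siegel and Silantyev [2] proved global existence and analyticity for small data in $Y^0$ when $\sigma\ge1$. They also proved global existence for small data in $L^2$ when $\sigma>1$. For $a=0$, the existence theory in $Y^0$ was extended to $\sigma\geq0$ in [11].

The only proof of Theorem A that I know is the one in [1], which follows the two-norm method of [3, 4]. It estimates two bilinear operators in each of four space-time norms, and bounds a lattice sum by splitting it into several regions. It then obtains analyticity by repeating the estimates and the fixed point argument with each of two exponential weights. The simpler one-norm method of Duchon and Robert [7] is set aside for these data, because the negative-index spaces are not algebras.

### What is new

We show that one weighted supremum in time is enough. Put

$$
\phi_k(t)=\begin{cases}\nu\,(t^{1/\sigma}+\alpha t)\,|k|,&\sigma>1,\\[2pt] \alpha\nu t\,|k|^\sigma,&0<\sigma\le1.\end{cases}
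$$

**Theorem 1.** *Assume (Y) or (PM), and let $0<\alpha<1$. There are $\varepsilon,C>0$ such that, for all $\omega_{\rm av}\in\mathbb R$ and all $f$ with $\|f\|_E<\varepsilon$, there is a global mild solution satisfying*

$$
|\omega_k(t)|\le M_k\,e^{-\phi_k(t)}\quad(t\ge0),\qquad\text{where }\ \|M\|_E\le C\|f\|_E. \tag{2}
$$

Both parts of Theorem A follow at once from (2). The complete proof is Section 2, and its only outside tool is the contraction mapping theorem. The later sections are supplements.

Exponential Fourier weights are classical [7, 8]. The use of $e^{\sqrt t|k|}$, through its subadditivity and the inequality (W3) below, appears in Lemarié-Rieusset's work on the Navier–Stokes equations [9], and also in [1, 3, 4]. In [1] the factor $e^{\phi_k-\phi_p-\phi_q}$ produced by such a weight is bounded by $1$. We keep this factor, as one does in Gevrey product estimates (see, for example, [5]), and integrate it in time. It supplies the $\sigma$ derivatives for which [1] needs a second norm.

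## 2. Proof

Constants $C$ depend only on $a,\nu,\sigma,r,\alpha$. Let $\delta=(1-\alpha)\nu/2$. The weight has three properties.

* **(W1)** $\phi_k(t)$ is nondecreasing in $|k|$, subadditive in $k$, and subadditive in $t$.
* **(W2)** $\int_0^\infty e^{-\phi_k(t)}\,dt\le C|k|^{-\sigma}$.
* **(W3)** $e^{\phi_k(t)-\nu t|k|^\sigma}\le Ce^{-\delta t|k|^\sigma}$.

Property (W1) holds because $x^\gamma$ is increasing and subadditive on $[0,\infty)$ for $0<\gamma\le1$. For the other two, set $\tau=t|k|^\sigma$. If $\sigma\le1$, they follow from $\phi_k(t)=\alpha\nu\tau$. If $\sigma>1$, they follow from

$$
\nu\tau^{1/\sigma}\le\phi_k(t)\le\nu\tau^{1/\sigma}+\alpha\nu\tau\le C+(\nu-\delta)\tau .
$$

For $k=p+q$, write $N=\max(|p|,|q|)$ and $n=\min(|p|,|q|)$. Then $N\le|k|+n$.

**Lemma.** *For $k=p+q$ and $t\ge0$,*

$$
e^{\phi_k(t)}\int_0^te^{-\nu(t-s)|k|^\sigma}\,e^{-\phi_p(s)-\phi_q(s)}\,ds\le CN^{-\sigma}.
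$$

*Proof.* Use $\phi_k(t)\le\phi_k(t-s)+\phi_k(s)$ and (W3). The left side is then at most

$$
C\int_0^te^{-\delta(t-s)|k|^\sigma}\cdot e^{\phi_k(s)-\phi_n(s)-\phi_N(s)}\,ds .
$$

Both factors are at most $1$, the second by (W1). If $|k|\ge n$, then $|k|\ge N/2$, so the first factor has integral at most $CN^{-\sigma}$. If $|k|<n$, the second factor is at most $e^{-\phi_N(s)}$, which has integral at most $CN^{-\sigma}$ by (W2). $\square$

**Proof of Theorem 1.** For a sequence $u=(u_k)$ of continuous functions on $[0,\infty)$, set

$$
[u]_k=|k|^r\sup_{t\ge0}e^{\phi_k(t)}|u_k(t)| .
$$

Let $\|u\|$ be the $\ell^1$ norm of $[u]$ in case (Y), and its $\ell^\infty$ norm in case (PM). The sequences with $\|u\|<\infty$ form a Banach space $X$. By (W3),

$$
\|Sf\|\le C_0\|f\|_E .
$$

By the Lemma,

$$
[B(u,v)]_k\le C\sum_{p+q=k}K(p,q)\,[u]_p[v]_q,\qquad
K(p,q)=\frac{|m(p,q)|}{N^\sigma}\Big(\frac{Nn}{|k|}\Big)^{-r}. \tag{3}
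$$

We have $|m|\le1+|a|N/n$. Since $\sigma\ge1$ or $a=0$, this gives $|m|N^{-\sigma}\le(1+|a|)n^{-\sigma}$. Also $N\le|k|+n\le2|k|n$, so $Nn/|k|\le2n^2$. As $r\le0$, we conclude that

$$
K(p,q)\le Cn^{-\theta},\qquad\theta=\sigma+2r .
$$

In case (Y), $\theta=0$, so $K$ is bounded, and we sum (3) over $k$. In case (PM), $\theta>1$, so

$$
\sum_{p+q=k}n^{-\theta}\le2\sum_p|p|^{-\theta}<\infty,
$$

and we take the supremum of (3) over $k$. In both cases

$$
\|B(u,v)\|\le C_1\|u\|\,\|v\| .
$$

The same bounds justify termwise integration in $B(u,v)_k$. They also show that the resulting series converges uniformly in $t$, so $B(u,v)_k$ is continuous.

The map $u\mapsto Sf+B(u,u)$ therefore has Lipschitz constant at most $1/2$ on the ball $\|u\|\le1/(4C_1)$. If $\|f\|_E<\varepsilon:=1/(8C_0C_1)$, it maps the smaller ball $\|u\|\le2C_0\|f\|_E$ into itself. Its fixed point $\omega$ solves (1), and (2) holds with $M_k=|k|^{-r}[\omega]_k$. If $f$ is real-valued, so are the iterates starting from $0$, and hence so is $\omega$. $\square$

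**Proof of Theorem A.** By (2) and (W2),

$$
\sup_{t\ge0}|\omega_k(t)|+|k|^\sigma\int_0^\infty|\omega_k(t)|\,dt\le CM_k, \tag{4}
$$

which proves part 1. If $\sigma\ge1$, then $\phi_k(t)=|k|\phi_1(t)$, and $M_k$ grows at most polynomially. So the Fourier series of $\omega(t)$ converges locally uniformly in the strip $|\operatorname{Im}x|<\phi_1(t)$. This proves part 2, with the larger radius $\nu t^{1/\sigma}+\alpha\nu t$ when $\sigma>1$. $\square$

This is the same solution as in [1]. That solution is specified as the only one in a fixed ball about $0$ in the space of part 1. By (4), ours lies in that ball once $\varepsilon$ is small.

## 3. The radius $\nu t$ fails when $\sigma=1$

Take $\sigma=1$, $a=\omega_{\rm av}=0$ and $f=2\eta\cos x$, with $\eta>0$ arbitrarily small. The terms $(p,q)$ and $(q,p)$ in the nonlinearity cancel when $pq<0$. This is the familiar decoupling of positive and negative frequencies [6, 11]. For real solutions the equation becomes

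$$
\omega_k'+\nu k\,\omega_k=-i\sum_{p=1}^{k-1}\omega_p\omega_{k-p},\qquad \omega_{-k}=\overline{\omega_k}\qquad(k\ge1).
$$

Substitution shows that it is solved by

$$
\omega_k(t)=\eta^k(-it)^{k-1}e^{-\nu kt}.
$$

Since $te^{-2\delta t}\le1/(2\delta)$, we have $e^{\phi_k(t)}|\omega_k(t)|\le\eta\,(\eta/(2\delta))^{k-1}$. Thus $\|\omega\|=O(\eta)$ as $\eta\to0$. For small $\eta$ this is therefore the solution of Theorem 1 and of [1].

Its radius of analyticity at time $t>0$ is exactly

$$
-\lim_{k\to\infty}\frac{\log|\omega_k(t)|}{k}=\nu t-\log(\eta t),
$$

which is less than $\nu t$ for $t>1/\eta$. So at $\sigma=1$ the bound $\alpha\nu t$ of Theorem A holds for each $\alpha<1$, but no smallness condition gives it for $\alpha=1$. The discrepancy with [1] comes from the first parts of Claims 14 and 15 there, which require $\sigma>1$.

## 4. Rougher data

It is noted in [1] that the scaling-critical spaces are $Y^{-\sigma}$ and $PM^{1-\sigma}$, and that Theorem A does not reach them. The case of $PM^r$ with $\sigma=1$ and general $r>0$ is left open in [1, Remark 12]. Symmetrizing $m$ in our proof gives the following.

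**Theorem 2.** *The conclusions of Theorems 1 and A also hold in these cases.*

* (a) *$\sigma\ge1$ and $a\in\mathbb R$, with $E=Y^r$ for $r\ge-\frac{\sigma+1}2$, or $E=PM^r$ for $r>\max\{1-\sigma,-\frac\sigma2\}$.*
* (b) *$\sigma>0$ and $a=0$, with $E=Y^r$ for $r\ge-\sigma$, or $E=PM^r$ for $r\ge1-\sigma$.*

Part (b) includes both critical spaces. At $\sigma=1$, part (a) includes the critical space $Y^{-1}$ and every $PM^r$ with $r>0$.

*Proof.* Replace $m$ by $\tilde m(p,q)=\frac12(m(p,q)+m(q,p))$. This does not change $B(u,u)$ for $u\in X$, because the sum in the integrand converges absolutely for each $s>0$. Estimate (3) holds with $\tilde m$ for every real $r$. As before, it suffices to show that $K$ is bounded when $E=Y^r$, and that $\sup_k\sum_{p+q=k}K<\infty$ when $E=PM^r$.

(a) If $pq<0$, then $|k|=N-n$ and

$$
|\tilde m|=\frac{|a|}2\Big(\frac Nn-\frac nN\Big)\le|a|\frac{|k|}n .
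$$

If $pq>0$, then $|k|\ge N$, so $|\tilde m|\le(1+|a|)|k|/n$. Using $n/2\le Nn/|k|\le2n^2$ and $\sigma\geq1$, we get

$$
K\le CN^{1-\sigma}\Big(\frac{Nn}{|k|}\Big)^{-r-1}\le Cn^{-\theta},\qquad\theta=\min\{\sigma+r,\ \sigma+2r+1\}.
$$

The hypotheses give $\theta\ge0$ for $Y^r$ and $\theta>1$ for $PM^r$, as required.

(b) Now $\tilde m=0$ unless $pq>0$. In that case $|\tilde m|=1$ and $N\le|k|\le2N$, so $K\le C|k|^{-\sigma}n^{-r}$ with $n\le|k|$. This is bounded if $r\ge-\sigma$. If $r\ge1-\sigma$, then

$$
\sum_{p+q=k}K\le C|k|^{-\sigma}\sum_{n=1}^{|k|}n^{\sigma-1}\le C.\qquad\square
$$

## Appendix. The Kuramoto–Sivashinsky theorems

The two remaining theorems of [1], Theorems 4 and 5, concern data in the Wiener algebra. We include them for completeness. The existence argument is a condensed form of the Duchon–Robert argument used in [1], and no novelty is claimed for it. Consider

$$
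u_t=u^du_x-\nu\Lambda^bu+\Lambda^cu,\qquad u(0)=f,
$$

where $d$ is a positive integer, $b\ge1$ and $0<c<b$.

**Theorem B.** *Suppose either that $I=[0,\infty)$ and $0<\alpha<\nu-1$, or that $I=[0,T]$ and $\alpha,\nu>0$, with $\alpha<\nu$ if $b=1$. If $\sum_k|f_k|$ is small enough, there is a unique mild solution on $I$ with*

$$
\|u\|_I:=\sum_{k\in\mathbb Z}\sup_{t\in I}e^{\alpha t|k|}|u_k(t)|<\infty .
$$

*In particular, $u(t)$ has radius of analyticity at least $\alpha t$.*

*Proof.* Let $\mu_k=\nu|k|^b-|k|^c$. For some $\kappa>0$ we have $\mu_k\ge(\alpha+\kappa)|k|$, for all $k$ in the first case and for all but finitely many $k$ in the second. In both cases there is therefore a constant $A$ such that

$$
e^{(\alpha|k|-\mu_k)t}\le Ae^{-\kappa|k|t}\qquad(k\in\mathbb Z,\ t\in I).
$$

Mild solutions are the fixed points of

$$
\Phi(u)_k(t)=e^{-\mu_kt}f_k+\frac{ik}{d+1}\int_0^te^{-\mu_k(t-s)}(u^{d+1})_k(s)\,ds .
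$$

The norm $\|\cdot\|_I$ is submultiplicative by the triangle inequality, and $|k|\int_0^te^{-\kappa|k|s}\,ds\le1/\kappa$. Hence $\|\Phi(0)\|_I\le A\sum_k|f_k|$ and

$$
\|\Phi(u)-\Phi(v)\|_I\le\frac A\kappa\max(\|u\|_I,\|v\|_I)^d\,\|u-v\|_I. \tag{5}
$$

Choose $\rho>0$ with $A\rho^d/\kappa=1/2$. If $A\sum_k|f_k|\le\rho/2$, then $\Phi$ is a contraction of the ball of radius $\rho$, which gives a solution $u$.

Let $v$ be another solution of finite norm. Its coefficients are continuous by the equation. Suppose $v=u$ on $[0,t_0]$, where $0\leq t_0<\sup I$. Then (5) holds with $I$ replaced by $J=[t_0,t_0+\tau]\subset I$. By dominated convergence,

$$
\lim_{\tau\to0}\|v\|_J=\sum_ke^{\alpha t_0|k|}|u_k(t_0)|\le\rho .
$$

So (5) forces $v=u$ on $J$ for small $\tau$. By continuity, $v=u$ on all of $I$. $\square$
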